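\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}
\newtheorem*{theoremA}{Theorem 3.1 and Corollary 3.2 (Global Stability)}
\newtheorem*{theoremB}{Theorem 3.3 (Exact Threshold)}
\newtheorem*{theoremC}{Theorem 6.1 (Echo State Property)}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Random Interactions and Global Stability]{Random Interactions, the Spectral Radius, and Global Stability of Dynamical Networks}
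\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a large dynamical network with independent centered interactions is globally stable, with probability exponentially close to one, if the matrix of its \emph{mean square} Lipschitz constants has spectral radius bounded below one. The local maps are smooth and bounded, time is discrete or continuous, and the result holds for all initial states at once. For the random neural network of Sompolinsky, Crisanti and Sommers this proves that the threshold of global stability equals the threshold of linear stability. It also proves the spectral radius rule of reservoir computing for large dense random reservoirs, simultaneously for all bounded input sequences.
\end{abstract}

\maketitle

\section{Introduction}

Neural circuits, ecosystems and gene regulatory systems consist of many nonlinear elements that excite and inhibit one another in an irregular pattern. A first question about such a dynamical network is whether it is globally stable, i.e. whether all initial states lead to the same equilibrium. One would like to read the answer from the spectrum of the network.

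Building on \cite{AB}, Bunimovich and Webb \cite{BW} proved that a network $\cF$ is globally stable if $\rho(M_\cF)<1$, where $M_\cF$ is its matrix of Lipschitz constants and $\rho$ is the spectral radius. They sharpened this criterion with network expansions, which are modelled on isospectral graph transformations, and the theory has been extended to time delays \cite{BW2,RW}. These criteria add the influences on an element in absolute value. They do not use the cancellation between excitation and inhibition.

The loss can be seen in the standard model $\cF(x)=WT(x)$. Here $T$ applies the map $L\tanh$ to each of $n$ coordinates, and $W$ has independent Gaussian entries of mean $0$ and variance $1/n$. The number $\rho(M_\cF)$ has order $L\sqrt n$, whereas $\|W\|\to2$ and $\rho(W)\to1$ \cite{BY}. The contraction principle gives global stability for $L<1/2$. The origin is linearly stable for $L<1$ and unstable for $L>1$, which is May's transition \cite{May}.

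Mean field theory predicts that activity dies out for every $L<1$. This was found by Sompolinsky, Crisanti and Sommers \cite{SCS} in continuous time; see \cite{CDQS} for discrete time and \cite{ASS} for several types of elements. The same prediction underlies the practice, in reservoir computing, of scaling a random network to have spectral radius just below one \cite{J}. For particular matrices this rule fails \cite{YJK}.

The known evidence stops short of global stability. Rigorous mean field limits \cite{BG,MS} concern initial states chosen independently of $W$. Counts of equilibria \cite{WT,FK} do not exclude periodic or chaotic invariant sets. Zhang, Miller and Wang \cite{ZMW} showed that for $L<1$ a \emph{given} pair of states is contracted with high probability. This cannot hold for all pairs, since the Jacobian at the origin has norm close to $2L$. Lyapunov functions improve the constant $1/2$, for instance to $1/\sqrt2$ in continuous time, but to our knowledge no previous argument reaches $1$.

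This paper closes the gap. We first state the results informally.

\begin{theoremA}
Suppose the interactions $W_{ij}$ are independent, centered and of order at most $n^{-1/2}$, and the local maps are smooth and bounded with Lipschitz constants $L_j$. If the matrix $(\E W_{ij}^2L_j^2)$ has spectral radius at most $r<1$, then with probability at least $1-Ce^{-cn}$ the network has a globally attracting fixed point. The rate of convergence does not depend on $n$.
\end{theoremA}

Thus, for typical signs of the interactions, each entry of $M_\cF$ may be squared. The resulting condition cannot be weakened.

\begin{theoremB}
In discrete and in continuous time, the standard model is with high probability globally stable if $L<1$ and unstable if $L>1$.
\end{theoremB}

\begin{theoremC}
Under the same spectral condition, a discrete time network with up to $cn$ input channels forgets its initial state exponentially fast. This holds for all bounded input sequences at once.
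\end{theoremC}

The difficulty is that an initial state may depend on $W$, so its orbit may visit directions that $W$ stretches by an atypical amount. We show that an orbit can exploit only boundedly many independent directions of this kind. To avoid converging it must therefore keep reproducing some of them. This yields an approximate solution of a closed system of equations in $W$, which a first moment estimate rules out.

Adding noise and then averaging over $W$ is the method of \cite{BG}. Our first moment estimate is a smoothed relative of the Kac--Rice counts in \cite{WT,FK}. The use of approximate solutions to control dynamics from arbitrary initial states appears, for gradient systems, in \cite{HS}.

Section 2 describes the networks we consider and section 3 states the main results. Section 4 introduces the closing theorem and its two consequences. The proofs are collected in section 5. Section 6 treats networks with inputs, and section 7 lists what remains open.

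\section{Preliminaries}

For $x,y\in\R^n$ we use the normalized inner product $\langle x,y\rangle=\frac1n\sum_ix_iy_i$ and its norm $|x|$. For an $n\times n$ matrix, $\|A\|$ is the operator norm and $\|A\|_2^2=\frac1n\sum_{i,j}A_{ij}^2$. In spaces whose dimension does not grow with $n$, $\|u\|$ is the usual Euclidean norm. We let $\N=\{0,1,\dots\}$. Constants $c,C>0$ may change from line to line and never depend on $n$.

\subsection{Dynamical Networks}

Fix $K\ge2$ and $L_1,\dots,L_n\in[0,K]$.

\begin{definition}
A map $T(x)=(T_1(x_1),\dots,T_n(x_n))$ of $\R^n$ is \emph{admissible} if each $T_i$ is differentiable, $|T_i|\le K$, $|T_i'|\le L_i$, and $T_i'$ is $K$-Lipschitz. For admissible maps let
$$d(T,\tilde T)^2=\frac1n\sum_i\sup_{z\in\R}|T_i(z)-\tilde T_i(z)|^2.$$
\end{definition}

Fix a time step $a\in[0,1]$. Let $\TT=a\N$ if $a>0$ and $\TT=[0,\infty)$ if $a=0$. By \emph{local dynamics} we mean a family $(T_t)_{t\in\TT}$ of admissible maps that is Borel in $t$. Given an interaction matrix $W$, the \emph{orbits} of the network are the solutions of
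\begin{equation}\label{net}
\begin{aligned}
x(t+a)&=(1-a)x(t)+aWT_t(x(t))&&\text{if }a>0,\\
\dot x(t)&=-x(t)+WT_t(x(t))&&\text{if }a=0.
\end{aligned}
\end{equation}
If $a=1$ and $T_t=T$ this is the dynamical network $\cF=W\circ T$ of \cite{BW}, for which $M_\cF=(|W_{ij}|L_j)$.

Suppose $\|W\|\le B$. Each ball $\{|x|\le R\}$ with $R\ge BK$ is then forward invariant, and every orbit enters the ball of radius $BK+1$. If $x,\tilde x$ are orbits for local dynamics with $d(T_s,\tilde T_s)\le\delta$ for $s<t$, Gronwall's inequality gives
\begin{equation}\label{gron}
|x(t)-\tilde x(t)|\le e^{BKt}\big(|x(0)-\tilde x(0)|+\delta\big).
\end{equation}

\subsection{Random Interactions}

\begin{definition}
A \emph{random interaction} is a real $n\times n$ matrix $W$ with independent entries such that $\E W_{ij}=0$ and $\E\exp(nW_{ij}^2/K^2)\le2$. The \emph{mean square matrix} of the network is $M^{(2)}=(\E W_{ij}^2L_j^2)$.
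\end{definition}

Note that $\E W_{ij}^2\le K^2/n$. The entries may have different laws and may vanish identically, so the graph of interactions can be prescribed.

\begin{example}
Take a directed graph with edge weights at most $K/(2\sqrt n)$ in absolute value, and give its edges independent uniform signs. Then $M^{(2)}$ is the entrywise square of $M_\cF$.
\end{example}

Besides Bernstein's inequality we use three standard estimates.

(P1) There is $B=B(K)\ge1$ such that $\PP(\|W\|>B)\le2e^{-n}$ for every random interaction \cite[Theorem 4.4.5]{V}. We fix this $B$.

(P2) Let $\xi$ have independent centered coordinates with $\E\exp(\xi_j^2/K^2)\le2$, and let $A$ be positive semidefinite. The Hanson--Wright inequality \cite{RV}, in exponential moment form, states that
$$\E e^{\lambda\xi^TA\xi}\le\exp\big(\lambda\E\xi^TA\xi+C\lambda^2\operatorname{tr}A^2\big)\quad\text{for }0\le\lambda\|A\|\le c,$$
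where $c,C$ depend only on $K$.

(P3) A convex $1$-Lipschitz function of independent variables in $[-b,b]$ differs from its median by more than $t$ with probability at most $4e^{-ct^2/b^2}$. This is Talagrand's inequality \cite[Corollary 4.10]{Le}.

\section{Stability of Networks with Random Interactions}

Our main result is the following. Its proof is given in section 5.

\begin{theorem}\label{main}
Fix $a\in[0,1]$, $K\ge2$, $r\in[0,1)$ and $R>0$. There are $\tau\in\TT$ and $\delta,c,C>0$, depending only on these numbers, with the following property. Let $W$ be a random interaction and $(T_t)$ nonrandom local dynamics with $\rho(M^{(2)})\le r$. With probability at least $1-Ce^{-cn}$,
$$|x(\tau)-x'(\tau)|\le\tfrac12|x(0)-x'(0)|$$
for all local dynamics $(\tilde T_t)$ with $d(T_t,\tilde T_t)\le\delta$ for $t<\tau$, and all orbits $x,x'$ of $W$ and $(\tilde T_t)$ with $|x(0)|,|x'(0)|\le R$.
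\end{theorem}

The initial states and the perturbed dynamics may be chosen after $W$ is known.

\begin{corollary}\label{fixed}
Suppose in addition that $T_t=T$ for all $t$. With probability at least $1-Ce^{-cn}$ the network has a fixed point $x_*$ that attracts every orbit in $\R^n$. Moreover, $|x(t)-x_*|\le Ce^{-ct}|x(0)-x_*|$ whenever $|x(0)|\le BK+1$.
\end{corollary}

\begin{proof}
Take $R=BK+1$ and assume $\|W\|\le B$. The time $\tau$ map is a contraction of the ball of radius $R$, so it has a unique fixed point $x_*$ there. The time $t$ maps preserve the ball and commute with this map, so they fix $x_*$. Every orbit enters the ball, and (\ref{gron}) covers the times between multiples of $\tau$.
\end{proof}

\begin{theorem}\label{sharp}\textbf{(Exact Threshold)}
Let the variables $\sqrt nW_{ij}$ be independent copies of a subgaussian variable with mean $0$ and variance $1$. Let every local map be $L\tanh$, and let $a\in[0,1]$. If $0<L<1$, the origin is globally asymptotically stable with probability at least $1-Ce^{-cn}$. If $L>1$, the origin is unstable with probability tending to $1$.
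\end{theorem}

\begin{proof}
Here $\rho(M^{(2)})=L^2$, so the first claim is corollary \ref{fixed}. If $L>1$, the circular law \cite{TV} gives, with probability tending to $1$, an eigenvalue $\lambda$ of $W$ with $\operatorname{Re}L\lambda>1$. If $a>0$, the linearization at the origin has the eigenvalue $1-a+aL\lambda$, of modulus greater than $1$. If $a=0$, it has the eigenvalue $L\lambda-1$, of positive real part.
\end{proof}

\section{Closed Chains}

In this section we state the steps that lead to theorem \ref{main}.

\subsection{Normalized Networks}

A network is \emph{normalized} if
$$\sum_i\E W_{ij}^2\le1\ \text{ for every }j,\qquad L_1=\dots=L_n=L\in(0,1).$$
In this case $\E|Wy|^2\le|y|^2$ for each fixed $y$.

\begin{lemma}\label{normal}
It suffices to prove theorem \ref{main} for normalized networks, with $1/2$ replaced by an arbitrary $\theta>0$ and with constants depending on $a,K,L,R,\theta$.
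\end{lemma}

From here to the end of section 5, except in the proof of lemma \ref{normal}, networks are normalized. We set $\beta=(1-L)/2$. Subscripts on vectors will label vectors rather than coordinates.

\subsection{The Closing Theorem}

Let $\mathcal U$ be the class of coordinatewise maps $U$ of $\R^n$ with $|U(0)|\le K$, whose components have $K$-Lipschitz derivatives bounded by $L$. It contains the admissible maps and the diagonal matrices of norm at most $L$. Given $U_0,U_1,\ldots\in\mathcal U$, a \emph{chain} of step $h\in(0,1]$ and length $m$ is a sequence $\mathbf x=(x_0,\dots,x_m)$ with
$$x_{j+1}=(1-h)x_j+hWU_j(x_j),\qquad0\le j<m.$$

An \emph{expression} is a finite formula built from $0$ and the symbols $X_0,\dots,X_m$ by taking linear combinations and by applying $W$ or any $U_l$. Its value $P(\mathbf x)$ is obtained by substituting $x_j$ for $X_j$. Its \emph{sensitivity} $s(P)$ is defined by
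$$s(0)=0,\qquad s(X_j)=e^{-\beta hj},\qquad s(U_l(P))=s(P),\qquad s(WP)=Bs(P),$$
and $s(\sum c_bP_b)=\sum|c_b|s(P_b)$. An expression of small sensitivity depends only weakly on the early part of the chain.

\begin{definition}
A \emph{test} consists of $h,m$, numbers $R,\eps>0$ and $\kappa\in(0,1)$, and expressions $P,V_1,\dots,V_k$ with $k\ge1$. It is \emph{violated} if some chain with $|x_0|\le R$ satisfies\\
(i) $|x_0-WP(\mathbf x)|\le\eps$;\\
(ii) $|\sum_bu_bV_b(\mathbf x)|\le1$ for all unit vectors $u\in\R^k$; and\\
(iii) $|WV_b(\mathbf x)|\ge1+4\kappa$ for $1\le b\le k$.
\end{definition}

Condition (i) says that the chain reproduces its initial state up to the error $\eps$. Conditions (ii) and (iii) give $k$ directions that $W$ stretches atypically.

We allow the maps $U_l$ to depend on finitely many noisy measurements of $W$. An \emph{observation} of type $(m_0,\zeta)$, where $m_0\in\N$ and $\zeta>0$, is a random tuple $\omega=(\omega_1,\dots,\omega_{m_0})$ with
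$$\omega_b=Wq_b(\omega_1,\dots,\omega_{b-1})+\zeta G_b.$$
Here the $q_b$ are nonrandom Borel maps with $|q_b|\le K$, and the $G_b$ are standard Gaussian vectors independent of each other and of $W$.

\begin{theorem}\label{closing}\textbf{(Closing Theorem)}
There are $C_0,c_0>0$, depending only on $K,L,\kappa$, with the following property. If $k\ge C_0(\sqrt\eps+\eps)$, there is $s_0=s_0(K,L,\kappa,\eps,k)>0$ such that a test whose expressions have sensitivity at most $s_0$ is violated with probability at most $Ce^{-c_0n}$. The maps $U_l$ may be any Borel functions of an observation. The constant $C$ depends only on $K$, $L$, the test, and the type of the observation.
\end{theorem}

With $P=0$ and $\eps$ large, the theorem bounds the number of stretched directions. With $\eps$ small and $k=1$, it says that a chain which nearly closes has none. It is essential that $C_0,c_0,s_0$ do not depend on $h$, $m$, or the observation.

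\subsection{Attraction and Linear Stability}

Let $\cH=\{a\}$ if $a>0$, and $\cH=\{1,\frac12,\frac14,\dots\}$ if $a=0$. We write $\bar x$ for the orbit with $\bar x(0)=0$.

\begin{proposition}\label{macro}
Let $R\ge BK$ and $\eps_*>0$, and let $t_*>0$ lie in $h\N$ for all $h\in\cH$. There are $l_1,c,C$, depending only on $a,K,L,R,\eps_*,t_*$, with the following property. For nonrandom local dynamics, with probability at least $1-Ce^{-cn}$, each orbit with $|x(0)|\le R$ satisfies $|x(lt_*)-\bar x(lt_*)|<\eps_*$ for some integer $l\le l_1$.
\end{proposition}

For diagonal matrices $\mathbf D=(D_0,\dots,D_{m-1})$ let
$$\Phi(\mathbf D)=\big((1-h)I+hWD_{m-1}\big)\cdots\big((1-h)I+hWD_0\big).$$

\begin{proposition}\label{linear}
There are $C_1,c>0$ depending only on $K,L$, and for each $h,m$ there is $\delta_1=\delta_1(K,L,h,m)>0$, with the following property. Let $D_0,\dots,D_{m-1}$ be diagonal matrices of norm at most $L$ that are Borel functions of an observation. With probability at least $1-Ce^{-cn}$,
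$$\|\Phi(\mathbf D')\|\le C_1e^{-\beta hm}$$
for all diagonal $D_j'$ with $\|D_j'\|\le L$ and $\|D_j'-D_j\|_2\le\delta_1$. Here $C$ depends only on $K,L,h,m$ and the type of the observation.
\end{proposition}

\section{Proofs}

We begin with the normalization.

\begin{proof}[Proof of lemma \ref{normal}]
Let $L^2=(1+r)/2$ and $A=L^{-2}(M^{(2)})^T$. The entries of $A$ lie in $[0,2K^4/n]$, and $\rho(A)\le r/L^2<1$. Let $\lambda_i$ be its eigenvalues and let $H^2=\sum A_{ij}^2\le4K^8$. Carleman's inequality \cite[Section XI.6]{DS} states that
$$\|(I-A)^{-1}\|\prod_i|(1-\lambda_i)e^{\lambda_i}|\le e^{(1+H^2)/2}.$$
Since $\sum|\lambda_i|^2\le H^2$, the product is at least $\exp(-H^2/(1-\rho(A)))$. Hence $p=\sum_{k\ge0}A^k\mathbf 1$ satisfies $|p|\le C$, where constants depend only on $K,r$. The identity $p=\mathbf 1+Ap$ then shows that the coordinates of $p$ satisfy $1\le p_j\le C$.

Put $q_j=L^2/K^2+\sum_ip_i\E W_{ij}^2$. Then $c\le q_j\le C$ and
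$$q_jL_j^2\le L^2+L^2(Ap)_j=L^2p_j.$$
Multiply the $i$th coordinate of the state by $\sqrt{p_i}$. This conjugates (\ref{net}) to the network with interaction $\sqrt{p_i/q_j}\,W_{ij}$ in which each $j$th local map $f$ is replaced by $z\mapsto\sqrt{q_j}f(z/\sqrt{p_j})$. The new network is normalized. The constant $K$, the norm and the distance $d$ change by bounded factors, so a small enough $\theta$ gives the result.
\end{proof}

The closing theorem rests on two lemmas. The first shows that noise is damped along every chain.

\begin{lemma}\label{HSlemma}
Let $\Omega(m,\delta)$ be the event that $\|W\|\le B$ and
$$\|D_0WD_1\cdots WD_l\|_2^2\le K^2\|D_0\|_2^2+\delta$$
for all $0\le l\le m$ and all diagonal $D_0,\dots,D_l$ of norm at most $1$. For $\delta>0$ this event has probability at least $1-Ce^{-n}$, where $C=C(K,m,\delta)$.
\end{lemma}

\begin{proof}
The case $l=0$ is trivial. Fix $l\ge1$ and write $f(A)=\|D_0AD_1\cdots AD_l\|_2^2$. On a ball $\{\|A\|\le B'\}$, the first and second derivatives of $f$ in a direction $H$ are bounded by $C\|H\|_2$ and $C\|H\|_2^2$, where $C=C(l,B')$.

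Let $W'$ be obtained by centering the variables $W_{ij}\mathbf 1\{\sqrt n|W_{ij}|\le b\}$. This does not increase variances. By (P1) there is $B'\ge B$, independent of $b$, with $\PP(\|W'\|>B')\le2e^{-n}$. If $b$ is large, Bernstein's inequality makes $\|W-W'\|_2$ as small as we wish, outside an event of probability $e^{-cn^2}$. It therefore suffices to bound $f(W')$ for fixed $b$.

First fix the $D_j$. Expanding $\E f(W')$ gives $1/n$ times a sum over pairs of directed walks of length $l$ with the same endpoints. A term vanishes unless every directed edge that occurs in it occurs at least twice. It then involves at most $l+1$ vertices. The terms with at most $l$ vertices contribute $O(1/n)$. In the others the edges form an oriented tree, so the two walks are the same simple path.

Let $\Sigma=(\E W_{ij}^2)$. Its column sums are at most $1$, so the coordinates of $\Sigma^{l-1}\mathbf 1$ have sum at most $n$. Each coordinate of $\Sigma^l\mathbf 1$ is then at most $K^2$. Hence
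$$\E f(W')\le\frac1n\sum_i(D_0)_{ii}^2(\Sigma^l\mathbf 1)_i+O(1/n)\le K^2\|D_0\|_2^2+O(1/n).$$

On $\{\|A\|\le B'\}$ the function $f$ is the difference of the convex functions $f(A)+C\|A\|_2^2$ and $C\|A\|_2^2$. Both extend to convex functions on all matrices that are $O(1/n)$-Lipschitz in the variables $\sqrt nA_{ij}$. By (P3) there is a number $\mu$ such that, for each $\delta'>0$,
$$\PP\big(\|W'\|\le B',\ |f(W')-\mu|>\delta'\big)\le8e^{-c(\delta')n^2}.$$
As $f\ge0$, it follows that $\mu\le\E f(W')+\delta'+o(1)$.

These estimates are uniform in the $D_j$. On the ball, $f$ is Lipschitz in the $D_j$ for the operator norm. A union bound over a net of $C^n$ tuples of diagonal matrices completes the proof.
\end{proof}

The second lemma is the first moment estimate. Fix integers $1\le k\le N$, numbers $R_1>0$ and $\kappa\in(0,1)$, and \emph{noise levels} $\sigma_1,\dots,\sigma_N>0$ with $\sigma_b\le\kappa$ for $b\le k$. Let $\gamma_\sigma$ be the density of $\mathcal N(0,\sigma^2I_n)$. For $v,Y\in(\R^n)^N$ with $Y=(y_1,\dots,y_N)$, put
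$$G_W(v\mid Y)=\prod_{b=1}^N\gamma_{\sigma_b}(v_b-Wy_b).$$
We call $y_b$ the \emph{input} of the variable $v_b$. The tuple $Y$ is \emph{tame} if $|y_b|\le R_1$ for all $b$, and $|\sum_{b\le k}u_by_b|\le(1+\kappa)\|u\|$ for all $u\in\R^k$.

\begin{lemma}\label{moment}
Let $v\mapsto Y(v)$ be any nonrandom Borel map. Let $\cB$ be the set of $v$ such that $Y(v)$ is tame and $|v_b|\ge1+3\kappa$ for $b\le k$. Then
$$\E\int_\cB G_W(v\mid Y(v))\,dv\le Ce^{-c_1kn}.$$
Here $c_1>0$ depends only on $K,\kappa$, while $C$ also depends on $N,R_1$ and the $\sigma_b$.
\end{lemma}

Each input may depend on all the variables, so the integrand need not be a probability density.

\begin{proof}
For $u\in\R^N$ let $u'$ denote its first $k$ coordinates. Let $v^i\in\R^N$ list the $i$th coordinates of the $v_b$. Let $y^j\in\R^N$ list the $j$th coordinates of the $y_b$, divided by $\sqrt n$. Put $\xi_{ij}=\sqrt nW_{ij}$ and $S_i=\sum_j\xi_{ij}y^j$. Let $p_{Y,i}$ be the density of $S_i+Z_i$, where the $Z_i$ are independent centered Gaussians with covariance $\operatorname{diag}(\sigma_b^2)$. The rows of $W$ are independent, so
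$$\E G_W(v\mid Y)=\prod_ip_{Y,i}(v^i).$$

\emph{Step 1: a fixed tame $Y$.} The sum $\sum_i\|(S_i+Z_i)'\|^2$ is a quadratic form in the $\xi_{ij}$ and standard Gaussians. Its mean is at most $kn((1+\kappa)^2+\kappa^2)\le kn(1+2\kappa)^2$. By tameness its matrix consists of $n$ blocks, each of rank at most $k$ and norm at most $9$. Put $f_{Y,i}(u)=p_{Y,i}(u)e^{\lambda\|u'\|^2}$. For small $\lambda=\lambda(K,\kappa)$ and $c_1=\kappa\lambda/2$, (P2) gives
\begin{equation}\label{tilt}
e^{-\lambda(1+3\kappa)^2kn}\prod_i\int f_{Y,i}\le e^{(-2\kappa\lambda+C\lambda^2)kn}\le e^{-2c_1kn}.
\end{equation}

Use $\|u\|^2\le2\|u-S_i\|^2+2\|S_i\|^2$ and the same bound for $u'$. If $\lambda$ is small in terms of $K$, and $\lambda'>0$ is small in terms of all the parameters, we obtain
$$f_{Y,i}(u)e^{\lambda'\|u\|^2}\le C\,\E e^{2\lambda\|S_i'\|^2+2\lambda'\|S_i\|^2}\le C.$$
The last step follows from the Cauchy--Schwarz inequality and (P2). Thus all the $f_{Y,i}$ are bounded by one integrable function $F$, which does not depend on $n$.

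\emph{Step 2: there are few essentially different $Y$.} Let $\delta>0$. We claim that the tame tuples can be divided into polynomially many (in $n$) classes, such that any $Y,\hat Y$ in one class satisfy
\begin{equation}\label{class}
\sup|p_{Y,i}-p_{\hat Y,i}|\le\delta\quad\text{for all but $\delta n$ indices }i.
\end{equation}
Let $\alpha>0$ be small. Since $\sum_j\|y^j\|^2\le NR_1^2$, the set $J=\{j:\|y^j\|>\alpha\}$ has bounded size. Put $\Gamma_i=\sum_{j\notin J}\E\xi_{ij}^2\,y^j(y^j)^T$. Replace the $\xi_{ij}$ with $j\notin J$, one at a time, by Gaussians of the same variance. By Taylor's formula this changes the characteristic function of $S_i$ at $\vartheta$ by at most $C\alpha\|\vartheta\|^3$. The new variable is $\sum_{j\in J}\xi_{ij}y^j$ plus an independent $\mathcal N(0,\Gamma_i)$ vector.

Each of the $N^2$ entries of $\Gamma_i$, viewed as a vector indexed by $i$, is a linear combination of the $n$ fixed vectors $(\E\xi_{ij}^2)_i$. These have norm at most $K^2$, and the coefficients have absolute sum at most $NR_1^2$. We apply Maurey's sampling argument. Write the combination as the mean of a random vector whose values are $0$ and $\pm NR_1^2$ times the fixed vectors. Some average of $q$ samples is within $NR_1^2K^2/\sqrt q$ of this mean, and there are at most $(2n+1)^q$ such averages. Choose $q$ so that the error is at most $\alpha^2$.

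Classify $Y$ by $J$, by $(y^j)_{j\in J}$ up to Euclidean error $\alpha$, and by these $N^2$ averages. There are polynomially many classes. Within a class, Chebyshev's inequality gives $\|\Gamma_i-\hat\Gamma_i\|\le\alpha$ for all but $4N^2\alpha^2n$ indices. For the remaining indices we need no estimate. For those with $\|\Gamma_i-\hat\Gamma_i\|\le\alpha$, the characteristic functions of $S_i$ and $\hat S_i$ differ by at most $C\alpha(1+\|\vartheta\|)^3$, with $C$ independent of $\alpha$. Multiplying by the characteristic function of $Z_i$ and applying Fourier inversion proves (\ref{class}) for small $\alpha$.

\emph{Step 3: summation.} Choose a representative $\hat Y$ of each class, and let $F_\delta(u)=\min(F(u),\delta e^{\lambda\|u'\|^2})$. For $v\in\cB$ we have $\sum_i\|(v^i)'\|^2\ge(1+3\kappa)^2kn$. Hence, by (\ref{class}),
$$\E G_W(v\mid Y(v))\le e^{-\lambda(1+3\kappa)^2kn}\sum_{\hat Y}\sum_{\#I\le\delta n}\ \prod_{i\in I}F(v^i)\prod_{i\notin I}(f_{\hat Y,i}+F_\delta)(v^i).$$
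Integrate over all $v$, using (\ref{tilt}) and $\int f_{\hat Y,i}\ge1$. The result is at most
$$\#\{\hat Y\}\cdot\#\{I\}\cdot\Big(\int F\Big)^{\delta n}\Big(1+\int F_\delta\Big)^ne^{-2c_1kn}.$$
Since $\int F_\delta\to0$ as $\delta\to0$, the factor in front of $e^{-2c_1kn}$ is at most $Ce^{c_1n}$ for small $\delta$.
\end{proof}

To prove the closing theorem, we show that a single violating chain forces an integral of this kind to be large.

\begin{proof}[Proof of theorem \ref{closing}]
Put $\eta=\sqrt\eps$ and $\eta_j=\eta e^{-\beta hj}$. The numbers $\zeta'\in(0,\kappa]$ and $R_1\ge K$ are chosen below.

\emph{Step 1: the integral.} Introduce vector variables $\omega_1,\dots,\omega_{m_0}$, $x_0$, $w_0,\dots,w_{m-1}$, and one variable for each occurrence of $W$ in $P,WV_1,\dots,WV_k$. Define $x_{j+1}=(1-h)x_j+hw_j$. For a subexpression $P'$, define $\tilde P'$ by the usual rules of evaluation, except that each application of $W$ returns the variable attached to that occurrence. Assign inputs and noise levels as follows.
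$$\begin{array}{l|l|l}
\text{variable}&\text{input}&\text{noise level}\\ \hline
\omega_b&q_b(\omega_1,\dots,\omega_{b-1})&\zeta\\
x_0&\tilde P&\eta\\
w_j&U_j(x_j)&\eta_j/\sqrt h\\
\text{an occurrence }WP'&\tilde P'&\zeta'
\end{array}$$
The inputs are functions of the variables alone. List first the variables of the outermost $W$ in $WV_1,\dots,WV_k$, and define $\cB$ as in lemma \ref{moment}.

The factors of $G_W$ belonging to $\omega$ form the conditional density of the observation given $W$. Let $p$ be the product of the other factors. Let $Z(W,\omega)$ be the integral of $\mathbf 1_\cB\,p$ over the other variables. Lemma \ref{moment} gives
\begin{equation}\label{upper}
\E Z\le Ce^{-c_1kn}.
\end{equation}

\emph{Step 2: a comparison law.} Let $\delta=\min(1,\eta_m^2)$. Fix $W\in\Omega(m,\delta)$ and $\omega$, and suppose a chain $\mathbf x^*$ violates the test. Let $D_j$ be the Jacobian of $U_j$ at $x_j^*$, and write $e_j=x_j-x_j^*$. With independent standard Gaussian vectors $g,g_0,\dots,g_{m-1}$, set
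$$x_0=x_0^*+\eta g,\qquad w_j=WU_j(x_j^*)+WD_je_j+\eta_jg_j/\sqrt h.$$
Then generate each remaining variable, innermost first, as $W$ applied to its input plus independent Gaussian noise of level $\zeta'$. Denote the resulting law by $Q$, its density by $q$, and its expectation by $\E_Q$. We have
$$e_0=\eta g,\qquad e_{j+1}=\big((1-h)I+hWD_j\big)e_j+\sqrt h\,\eta_jg_j.$$

\emph{Step 3: the size of the noise.} Let $E$ be a coordinate projection, and let $\Psi$ be a product of $l\le m$ of the matrices $(1-h)I+hWD_j$. Expanding $\Psi$ and using the definition of $\Omega(m,\delta)$ gives
$$\|E\Psi\|_2\le(1-h+hL)^l(K^2\|E\|_2^2+\delta)^{1/2}.$$
Since $1-h+hL\le e^{-2\beta h}$, it follows that
\begin{equation}\label{var}
\begin{aligned}
\E_Q|Ee_j|^2&\le(K^2\|E\|_2^2+\delta)\Big(\eta^2e^{-4\beta hj}+\sum_{i<j}h\eta_i^2e^{-4\beta h(j-i-1)}\Big)\\
&\le C_2\eta_j^2(K^2\|E\|_2^2+\delta),
\end{aligned}
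\end{equation}
where $C_2=1+3/\beta$.

Let $r_j=U_j(x_j)-U_j(x_j^*)-D_je_j$. If a coordinate of $e_j$ equals $z$, that coordinate of $r_j$ has modulus at most $\min(Kz^2/2,2|z|)$. Let $E$ project onto the coordinates of $e_j$ whose variance exceeds $2C_2K^2\eta_j^2$. Then (\ref{var}) forces $K^2\|E\|_2^2\le\delta$, and so $\E_Q|Ee_j|^2\le2C_2\delta\eta_j^2\le2C_2\eta_j^4$. On the other coordinates we use the fourth moment of a centered Gaussian. This gives $\E_Q|r_j|^2\le C\eta_j^4$, and therefore
\begin{equation}\label{rem}
\sum_j\frac h{\eta_j^2}\E_Q|Wr_j|^2\le C\sum_jh\eta_j^2\le C\eta^2.
\end{equation}
These constants depend only on $K,L$.

\emph{Step 4: the law $Q$ charges $\cB$.} By (\ref{var}) with $E=I$ and induction on expressions,
$$\big(\E_Q|\tilde P'-P'(\mathbf x^*)|^2\big)^{1/2}\le C\eta\,s(P')+C'\zeta'.$$
Here $C$ depends only on $K,L$, and $C'$ also on the test. Choose first $s_0=s_0(K,L,\kappa,\eps,k)$ and then $\zeta'$ so that the right side is at most $\min(\eps/B,\kappa/(3k))$ for each of $P$, $V_b$ and $WV_b$. By (i), the vector $\Delta=x_0^*-W\tilde P$ then satisfies $\E_Q|\Delta|^2\le4\eps^2$.

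By Chebyshev's inequality, with probability at least $3/4$ the errors in all the $V_b$ and $WV_b$ are at most $\kappa/\sqrt k$. The second moments of the inputs are bounded in terms of $K,L$ and the test. Choose $R_1$ so that with probability at least $3/4$ all inputs have norm at most $R_1$. When both events occur, (ii) and (iii) place the variables in $\cB$. Hence $Q(\cB)\ge1/2$.

\emph{Step 5: the likelihood ratio.} The factors of noise level $\zeta'$ are the same in $p$ and $q$. Moreover, $x_0-W\tilde P=\eta g+\Delta$ and $w_j-WU_j(x_j)=\eta_jg_j/\sqrt h-Wr_j$. Therefore
$$\frac1n\log\frac qp=\frac{\langle g,\Delta\rangle}\eta+\frac{|\Delta|^2}{2\eta^2}-\sum_j\frac{\sqrt h}{\eta_j}\langle g_j,Wr_j\rangle+\sum_j\frac h{2\eta_j^2}|Wr_j|^2.$$
By the Cauchy--Schwarz inequality, the first two terms have $L^1(Q)$ norms at most $2\sqrt\eps$ and $2\eps$. The vector $r_j$ depends only on $g,g_0,\dots,g_{j-1}$, so the summands of the third term are orthogonal. By (\ref{rem}), the last two terms have $L^1(Q)$ norms at most $C\sqrt\eps$ and $C\eps$. Thus
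$$\E_Q|\log(q/p)|\le C_3(\sqrt\eps+\eps)n,\qquad C_3=C_3(K,L).$$
Markov's inequality and $Q(\cB)\ge1/2$ give
$$Z=\E_Q\big[\mathbf 1_\cB\,p/q\big]\ge\tfrac14\exp\big(-4C_3(\sqrt\eps+\eps)n\big).$$

Take $C_0=8C_3/c_1$. On $\Omega(m,\delta)$, a violation then implies $Z\ge\frac14e^{-c_1kn/2}$. By (\ref{upper}) this has probability at most $Ce^{-c_1kn/2}$. Together with lemma \ref{HSlemma}, this proves the theorem with $c_0=\min(1,c_1/2)$.
\end{proof}

Next we show that a network which passes sufficiently many tests draws every orbit close to $\bar x$.

\begin{proof}[Proof of proposition \ref{macro}]
For $h\in\cH$ and $t\in h\N$, let $T_t^h=T_t$ if $a>0$, and let $T_t^h=h^{-1}\int_t^{t+h}T_s\,ds$ if $a=0$. These maps are admissible. All times in this proof lie in one of the grids $h\N$. If $\|W\|\le B$, an orbit with $|x(0)|\le R$ stays in the ball of radius $R$ and satisfies
\begin{equation}\label{euler}
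|x(t+h)-(1-h)x(t)-hWT_t^h(x(t))|\le h\varrho(h).
\end{equation}
Here $\varrho=0$ if $a>0$, and $\varrho(h)=(1+B)Rh$ if $a=0$.

Consider the tests that satisfy the hypotheses of theorem \ref{closing}, with the given $R$, with $h\in\cH$, and with rational $\eps$, $\kappa$ and coefficients. Take each of them with every assignment of maps $T_t^{h'}$ to the finitely many $U_l$ it uses. This gives a countable list that does not depend on $n$.

We claim that for some $l_1$, the conclusion of the proposition holds whenever $\|W\|\le B$ and none of the first $l_1$ tests is violated. By (P1) and theorem \ref{closing}, this claim suffices.

Suppose it is false. For each $\nu$ there are then a dimension $n_\nu$, a matrix of norm at most $B$, and local dynamics that pass the first $\nu$ tests, together with an orbit such that $|x(0)|\le R$ and $|x(lt_*)-\bar x(lt_*)|\ge\eps_*$ for all $l\le\nu$.

Let $H$ be an ultraproduct of the spaces $\R^{n_\nu}$. That is, take bounded sequences, define inner products as limits along a free ultrafilter, and divide by the sequences of norm zero. This is a Hilbert space. The data induce a linear operator $W$ on $H$ with $\|W\|\le B$, $L$-Lipschitz maps $T_t^h$ bounded by $K$, and points $x(t),\bar x(t)$. Both $x$ and $\bar x$ satisfy (\ref{euler}), and
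\begin{equation}\label{far}
|x(lt_*)-\bar x(lt_*)|\ge\eps_*\quad\text{for all }l\in\N.
\end{equation}

An \emph{expression based at $t_0$} is an expression with rational coefficients, formed with $W$ and any of the maps $T_t^h$, in symbols $X_t$ with $t\ge t_0$. The symbol $X_t$ has value $x(t)$ and sensitivity $e^{-\beta(t-t_0)}$. We have the following.

\smallskip
\noindent$(*)$ Let $\eps,\kappa$ be rational and let $k\ge C_0(\sqrt\eps+\eps)$. No expressions $P,V_1,\dots,V_k$ based at $t_0$, of sensitivity at most $s_0$, satisfy (i)--(iii) with strict inequalities and with $x_0=x(t_0)$.
\smallskip

Indeed, consider the chain of step $h$ that starts at $x(t_0)$ and uses the maps $T^h_{t_0+jh}$. If $a>0$ it coincides with $x$. If $a=0$ it converges to $x$ on bounded intervals as $h\to0$, by (\ref{euler}). The strict inequalities would therefore hold for such a chain. They would then hold for the corresponding chains in $\R^{n_\nu}$ for infinitely many $\nu$, violating one fixed test on the list. This proves $(*)$.

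Let $\cS$ be the set of $v\in H$ with the following property: for all $t_0$ and all $\delta>0$, some expression based at $t_0$ has sensitivity at most $\delta$ and value within $\delta$ of $v$. By the definition of sensitivity, $\cS$ is a closed linear subspace that is invariant under $W$ and every $T_t^h$. It contains each $\bar x(t)$, which is a limit of points of chains starting at $0$. Let $\Pi$ be the orthogonal projection onto $\cS$.

For $h\in\cH$ and $t\in h\N$, put $y_t=T_t^h(x(t))$ and $d_t=y_t-\Pi y_t$. Limits are taken as $t\to\infty$ in $h\N$.

\emph{Step 1: $d_t\to0$ weakly.} Let $v$ be a weak subsequential limit of $y_t$. By Mazur's lemma, for every $t_1$ the vector $v$ is a norm limit of rational convex combinations of the $y_t$ with $t\ge t_1$. Based at $t_0\le t_1$, these have sensitivity at most $e^{-\beta(t_1-t_0)}$. Hence $v\in\cS$. As $(y_t)$ is bounded, the assertion follows.

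\emph{Step 2: $\limsup|Wd_t|\le\limsup|d_t|$.} Otherwise there are rational $\mu>0$ and $\kappa\in(0,1)$ such that $\limsup\mu|d_t|<1$, while $\mu|Wd_t|>1+4\kappa$ for infinitely many $t$. Take a rational $\eps>R$ and an integer $k\ge C_0(\sqrt\eps+\eps)$. By step 1 we can choose $k$ of these times, all with $\mu e^{-\beta t}\le s_0/2$, at which the vectors $\mu d_t$ are so nearly orthogonal that (ii) holds strictly. In each $\mu(y_t-\Pi y_t)$, replace $\Pi y_t$ by an expression based at $0$ with sufficiently small error and sensitivity. With $P=0$ this contradicts $(*)$.

\emph{Step 3: $x(t)$ approaches $W\cS$.} Let $\phi(t)$ be the distance from $x(t)$ to the subspace $W\cS\subseteq\cS$. Since $T_t^h(\Pi x(t))\in\cS$, we have $|d_t|\le L\phi(t)$. By (\ref{euler}),
$$\phi(t+h)\le(1-h)\phi(t)+h|Wd_t|+h\varrho(h).$$
Step 2 now gives $\limsup\phi(t)\le\varrho(h)/(1-L)$ along $h\N$. The grids are nested and $\inf_\cH\varrho=0$. Hence $\phi(t)\to0$, and so $|d_t|\to0$, along every grid.

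\emph{Step 4: $|Wv|\le|v|$ for $v\in\cS$.} Otherwise there are $v\in\cS$ and a rational $\kappa\in(0,1)$ with $|v|<1$ and $|Wv|>1+4\kappa$. Take a rational $\eps>0$ with $C_0(\sqrt\eps+\eps)\le1$. By step 3 there are $t_0$ and $u\in\cS$ with $|x(t_0)-Wu|<\eps$. Approximate $u$ and $v$ by expressions $P$ and $V_1$ based at $t_0$, of sensitivity at most $s_0$. This contradicts $(*)$ with $k=1$.

\emph{Step 5: conclusion.} Let $\psi(t)=|x(t)-\bar x(t)|$ and $\bar y_t=T_t^h(\bar x(t))\in\cS$. By step 4,
$$|W(y_t-\bar y_t)|\le|\Pi(y_t-\bar y_t)|+B|d_t|\le L\psi(t)+B|d_t|.$$
Hence
$$\psi(t+h)\le(1-h+hL)\psi(t)+hB|d_t|+2h\varrho(h).$$
As in step 3, $\psi(t)\to0$ along every grid. This contradicts (\ref{far}).
\end{proof}

\begin{proof}[Proof of proposition \ref{linear}]
Choose $\kappa\in(0,1)$ with $(1+4\kappa)(1+\kappa)L\le1-3\beta/2$, and choose $\eps>0$ with $C_0(\sqrt\eps+\eps)\le1$. Apply theorem \ref{closing} with $U_j=D_j$, $R=\eps$, $k=1$, $P=0$, and
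$$V_1=\mu U_j(X_j),\qquad\mu=(1+\kappa)^{-l}s_0e^{\beta hj}.$$
Here $0\le j<m$, and $l$ runs from $0$ to the first value for which $\mu B^m\eps\le1$. With probability at least $1-Ce^{-c_0n}$, we have $\|W\|\le B$ and none of these finitely many tests is violated.

Take a chain with $|x_0|\le\eps$. Then $|D_jx_j|\le B^m\eps$. Using the largest listed $\mu$ with $\mu|D_jx_j|\le1$, we get
$$|WD_jx_j|\le\frac{1+4\kappa}\mu\le(1+4\kappa)\max\big((1+\kappa)L|x_j|,\ s_0^{-1}e^{-\beta hj}\big).$$
Hence $|x_{j+1}|\le(1-3\beta h/2)|x_j|+5hs_0^{-1}e^{-\beta hj}$. By induction $|x_j|\le Ae^{-\beta hj}$, where $A=\max(\eps,10/(\beta s_0))$. Thus
\begin{equation}\label{oneD}
\|\Phi(\mathbf D)\|\le(A/\eps)e^{-\beta hm}\quad\text{with probability at least }1-Ce^{-c_0n}.
\end{equation}

Let $\alpha>0$. A \emph{pattern} prescribes, for each $j$, at most $\alpha^2n$ diagonal positions, and at each of them a multiple of $\alpha$ in $[-L,L]$. If $\alpha$ is small in terms of $m$ and $c_0$, there are at most $e^{c_0n/2}$ patterns. Overwriting $\mathbf D$ by a fixed pattern gives another function $\mathbf D''$ of the observation. So with probability at least $1-Ce^{-c_0n/2}$, the bound in (\ref{oneD}) holds for every such $\mathbf D''$.

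Let $\delta_1=\alpha^2$. If $\mathbf D'$ is as in the proposition, then $D_j'$ and $D_j$ differ by more than $\alpha$ in at most $\alpha^2n$ positions. Hence some $\mathbf D''$ satisfies $\|D_j'-D_j''\|\le\alpha$ for all $j$, and then $\|\Phi(\mathbf D')-\Phi(\mathbf D'')\|\le mB^m\alpha$. For small $\alpha$ this proves the proposition with $C_1=2A/\eps$.
\end{proof}

It remains to combine the two propositions.

\begin{proof}[Proof of theorem \ref{main}]
We prove the statement in lemma \ref{normal}. We may assume $R\ge BK$, and we work on the event $\|W\|\le B$.

Choose $t_*$ as in proposition \ref{macro} with $C_1e^{-\beta t_*}\le1/4$. Call the intervals $[lt_*,(l+1)t_*]$ \emph{windows}. If $x,x'$ are orbits for $(\tilde T_t)$, their difference $v=x-x'$ solves (\ref{net}) with $T_t$ replaced by the diagonal matrix
$$D'(t)=\int_0^1D\tilde T_t\big(x'(t)+sv(t)\big)\,ds.$$
Divide a window into $m=t_*/h$ steps of length $h\in\cH$. If $a>0$, let $D_j'$ be the value of $D'$ at the start of the $j$th step. Then $v$ is carried across the window by $\Phi(\mathbf D')$. If $a=0$, let $D_j'$ be the average of $D'$ over the step. The propagator over one step is then $(1-h)I+hWD_j'+O(h^2)$, so the propagator over the window is $\Phi(\mathbf D')+O(h)$ in operator norm. Fix $h$ so that this error is at most $1/4$.

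Now take $\delta_1$ from proposition \ref{linear}. Choose $\eps_*$ with $2K\eps_*e^{BKt_*}\le\delta_1/4$, and take $l_1$ from proposition \ref{macro}. Choose $l_2>l_1$ with
$$e^{BKl_1t_*}2^{-(l_2-l_1)}\le\theta,$$
and put $\tau=l_2t_*$. Finally choose $\delta>0$ with
$$\delta e^{BK\tau}\le\eps_*,\qquad K\delta e^{BKt_*}+(8K\delta)^{1/2}\le\delta_1/4.$$

For $h'\in\cH$, define an observation by $z_0=0$ and, for $0\le b<\tau/h'$,
$$\omega_{b+1}=WT^{h'}_{bh'}(z_b)+\zeta G_{b+1},\qquad z_{b+1}=(1-h')z_b+h'\omega_{b+1}.$$
Put $z(t)=z_{\lfloor t/h'\rfloor}$. With probability at least $1-Ce^{-cn}$ all $|G_b|\le2$. Fix $\zeta$ small, and also $h'$ small if $a=0$. On this event, (\ref{euler}) and Gronwall's inequality give $|z(t)-\bar x(t)|\le\delta_1/(2K)$ for all $t\in\TT$ with $t\le\tau$.

On each of the first $l_2$ windows, form $\mathbf D$ from $DT_t(z(t))$ in the way that $\mathbf D'$ was formed from $D'(t)$. With probability at least $1-Ce^{-cn}$, the conclusion of proposition \ref{linear} holds for all these $\mathbf D$, and so does that of proposition \ref{macro}. Assume this.

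A real function $f$ with $2K$-Lipschitz derivative satisfies $\sup|f'|^2\le8K\sup|f|$, by Taylor's formula. Hence $\|D\tilde T_t(x)-DT_t(x)\|_2\le(8K\delta)^{1/2}$ for all $x$. Suppose both $x$ and $x'$ are within $2\eps_*$ of $\bar x$ at the start of one of these windows. By (\ref{gron}), throughout the window
$$\|D'(t)-DT_t(z(t))\|_2\le(8K\delta)^{1/2}+K(2\eps_*+\delta)e^{BKt_*}+\delta_1/2\le\delta_1.$$
Therefore $\|\Phi(\mathbf D')\|\le1/4$, and the window reduces $|x-x'|$ at least by half.

Apply this first with $\tilde T=T$ and $x'=\bar x$. Together with proposition \ref{macro}, it shows that each orbit for $(T_t)$ with $|x(0)|\le R$ is within $\eps_*$ of $\bar x$ at the times $lt_*$ for $l_1\le l\le l_2$. By (\ref{gron}), each such orbit for $(\tilde T_t)$ is within $2\eps_*$ of $\bar x$ at these times. Each of the last $l_2-l_1$ windows thus halves the distance between any two of them. Using (\ref{gron}) on the first $l_1$ windows gives $|x(\tau)-x'(\tau)|\le\theta|x(0)-x'(0)|$.
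\end{proof}

\section{Dynamical Networks with Inputs}

In reservoir computing a network is driven by a signal $u(t)$ according to
\begin{equation}\label{esn}
z(t+a)=(1-a)z(t)+aT\big(Wz(t)+u(t)\big),\qquad0<a\le1.
\end{equation}
The signal takes values in a subspace $E$, the span of the input weights. The \emph{echo state property} \cite{J} requires that the effect of the initial state vanish, whatever the signal may be.

\begin{theorem}\label{echo}\textbf{(Echo State Property)}
Fix $a\in(0,1]$, $K\ge2$ and $r\in[0,1)$. There are $c,C>0$ with the following property. Let $T$ be a nonrandom admissible map and $W$ a random interaction with $\rho(M^{(2)})\le r$. Let $E\subseteq\R^n$ be a nonrandom subspace of dimension at most $cn$. With probability at least $1-Ce^{-cn}$, for every signal with $u(t)\in E$ and $|u(t)|\le K$, any two solutions of (\ref{esn}) with $|z(0)|,|z'(0)|\le K$ satisfy
$$|z(t)-z'(t)|\le Ce^{-ct}|z(0)-z'(0)|\quad\text{for all }t\in\TT.$$
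\end{theorem}

\begin{proof}
The sequence $x=Wz$ solves (\ref{net}) with the admissible maps $T_t(x)=T(x+u(t))$. Replacing $u(t)$ by $\hat u(t)$ changes $T_t$ by at most $K|u(t)-\hat u(t)|$ in the distance $d$.

Take $\tau,\delta$ from theorem \ref{main} with $R=BK$. The signals on $[0,\tau)$ have a $\delta/K$-net with at most $(1+2K^2/\delta)^{\tau\dim E/a}$ elements. If $\dim E\le cn$ with $c$ small, a union bound shows that, with probability at least $1-Ce^{-cn}$, we have $\|W\|\le B$ and the conclusion of theorem \ref{main} holds for every element of the net.

Every signal of length $\tau$ then halves distances in the invariant ball $\{|x|\le BK\}$. Applying this to successive segments of a signal, and using (\ref{gron}), gives $|x(t)-x'(t)|\le C2^{-t/\tau}|z(0)-z'(0)|$. The theorem now follows from
$$|z(t+a)-z'(t+a)|\le(1-a)|z(t)-z'(t)|+aK|x(t)-x'(t)|.\qedhere$$
\end{proof}

\begin{example}
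Let the reservoir have identically distributed subgaussian weights of mean $0$ and variance $1/n$, and let the $i$th local map be $L\tanh(\,\cdot+b_i)$. The biases $b_i$ and the input weights may be arbitrary, or random and independent of $W$. For every fixed $L<1$, theorem \ref{echo} gives the echo state property with high probability. Since $\rho(W)\to1$, this is the rule $L\rho(W)<1$. By theorem \ref{sharp}, the conclusion fails for $L>1$ already with zero bias and zero input.
\end{example}

\section{Concluding Remarks}

For large networks with independent centered interactions, the criterion $\rho(M_\cF)<1$ of \cite{BW} can be replaced by its mean square version. In the standard model this enlarges the admissible coupling by a factor of order $\sqrt n$ and reaches the point where linear stability is lost. Below that point there are, with high probability, no further equilibria, cycles or chaotic invariant sets, not even unstable ones.

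The results have three limitations. First, the local maps must be bounded and have Lipschitz derivatives, so piecewise linear maps are not covered. Second, the weights must have order at most $n^{-1/2}$, which excludes sparse networks with strong edges. Third, proposition \ref{macro} is proved by compactness, so it gives no explicit value of $\tau$. It would be interesting to know how long the worst transients last as $\rho(M^{(2)})$ approaches $1$.

\end{document}
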